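\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{Rational normal curves with prescribed secant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

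\begin{abstract}
Carlini and Catalisano asked which general configurations of linear spaces in $\PP^n$ are met maximally by a rational normal curve. We answer this question for every configuration that contains a point. The answer is a finite list of quadratic inequalities, indexed by nonzero products of Schubert classes, and the curve is unique whenever finitely many are expected. For configurations without a point we obtain sufficient conditions. These decide the specific cases that Carlini and Catalisano left open, including that of $n+3$ spaces of codimension two. The main tools are Kronecker pencils, general representations of quivers, and a shifted action of the Weyl group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Secant spaces}
By a theorem of Veronese \cite{Ver}, exactly one rational normal curve passes through $n+3$ general points of $\PP^n$. Replace the points by general linear spaces
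\[ \Lambda_1,\ldots,\Lambda_s\subseteq\PP^n,\qquad \dim\Lambda_j=d_j-1,\qquad 1\leqslant d_j\leqslant n-1. \]
A rational normal curve meets $\Lambda_j$ in a scheme of degree at most $d_j$. It is \textbf{maximally secant} if equality holds for every $j$, and the configuration is \textbf{feasible} if such a curve exists. Carlini and Catalisano \cite{CC09} posed the problem of deciding which configurations are feasible. One motivation is that these curves force secant varieties of Segre--Veronese varieties to be defective.

Counting parameters gives the family of maximally secant curves the \textbf{expected dimension}
\[ \varepsilon=(n-1)(n+3)-\sum_j d_j(n-d_j). \]
The condition $\varepsilon\geqslant0$ is necessary but not sufficient: four points and two lines in $\PP^3$ have $\varepsilon=0$ and are not feasible.

The case of $\PP^3$ is classical \cite{Wak}. In higher dimensions, Carlini and Catalisano treated $p\geqslant1$ points together with $n+3-p$ spaces of codimension two \cite[Theorem~4.7]{CC07}. They also treated points together with spaces satisfying $\sum d_j=n$, and gave partial results when all dimensions are equal \cite{CC09}. Recently Cela and Lian \cite{CL} studied rational curves of any degree through general points, with a secancy condition along a single linear space.

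\subsection{The criterion}
Consider a configuration $x,\Lambda_1,\ldots,\Lambda_s$ in which $x$ is a point. Some of the $\Lambda_j$ may be points too. Put
\[ m=\sum_{j=1}^s d_j-n-1,\qquad\text{so that}\qquad \varepsilon=\sum_{j=1}^s d_j^2-mn-2. \]
If $m\leqslant0$ then Veronese's theorem gives feasibility, so we take $m\geqslant1$.

Write $\sigma_{a\times b}$ for the Schubert class of the rectangle with $a$ rows and $b$ columns. It equals $1$ if $a\leqslant0$ or $b=0$. Otherwise it vanishes on $\Gr(k,n)$ unless the rectangle fits in a $k\times(n-k)$ box. Call a tuple of integers $(k,k';k_1,\ldots,k_s)$ \textbf{admissible} if
\[ 1\leqslant k\leqslant n,\qquad 1\leqslant k'\leqslant m,\qquad 0\leqslant k_j\leqslant d_j,\qquad \sum_j k_j=k+k'+1, \]
and
\[ \prod_j\sigma_{(k-k_j)\times(d_j-k_j)}\neq0\ \text{ on }\Gr(k,n),\qquad
\prod_j\sigma_{(k'-k_j)\times(d_j-k_j)}\neq0\ \text{ on }\Gr(k',m). \]
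Admissibility can be checked by the Littlewood--Richardson rule.

\begin{mainthm}\label{thm:A}
The general configuration $x,\Lambda_1,\ldots,\Lambda_s$ is feasible if and only if every admissible tuple satisfies
\begin{equation}\label{eq:horn} \sum_{j=1}^s k_j^2\geqslant kk'+2. \end{equation}
In that case the maximally secant curves form an irreducible rational variety of dimension $\varepsilon$. In particular, the curve is unique if $\varepsilon=0$.
\end{mainthm}

The tuple $(n,m;d_1,\ldots,d_s)$ is always admissible, and its inequality is $\varepsilon\geqslant0$. The remaining inequalities account for every failure of the parameter count.

\begin{example}\label{ex:P9}
In $\PP^9$ take three points, a line, a plane, a $3$-plane and a $4$-plane. Then $(d_j)=(5,4,3,2,1,1)$, $m=6$ and $\varepsilon=0$. For the tuple $(6,4;3,3,2,1,1,1)$ the two products are
\[ \sigma_{2,2,2}\,\sigma_{1^3}\,\sigma_{1^4}\,\sigma_{1^5}\ \text{ on }\Gr(6,9),\qquad
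\sigma_2\,\sigma_1\,\sigma_{1^2}\,\sigma_{1^3}\ \text{ on }\Gr(4,6). \]
By the Pieri rule both equal the class of a point, so the tuple is admissible. Since $\sum k_j^2=25<26$, the configuration is not feasible.
\end{example}

\subsection{Spaces of equal dimension}
When the $d_j$ coincide, the parameter count implies all the other inequalities.

\begin{mainthm}\label{thm:B}
A general point together with general linear spaces of a common dimension is feasible if and only if $\varepsilon\geqslant0$.
\end{mainthm}

\subsection{Configurations without a point}
We do not obtain a complete criterion when no member of the configuration is a point. Uniqueness can fail here, since six general lines in $\PP^3$ are chords of six twisted cubics \cite{Wak}. Theorem~\ref{thm:A} still gives sufficient conditions, because one can add a point, or prescribe a point on one of the $\Lambda_j$. Combining this with Gale duality and one tangent space calculation, we decide the specific cases left open in \cite{CC07,CC09}.

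\begin{mainthm}\label{thm:C}
The following general configurations are feasible:
\begin{enumerate}
\item $n+3$ spaces of codimension two in $\PP^n$, for every $n\geqslant3$;
\item five lines in $\PP^5$, and six lines in $\PP^7$;
\item $\lceil(n+3)/d\rceil$ spaces of dimension $d-1$ in $\PP^n$, for every $1\leqslant d\leqslant n-1$;
\item one space of each dimension $0,\ldots,n-2$ in $\PP^n$, for $n=6$ and $n=7$.
\end{enumerate}
Moreover, if $s$ spaces of a common dimension have $\varepsilon\geqslant0$, then $s-1$ such spaces are feasible.
\end{mainthm}

Part (1) is the case $p=0$ omitted from \cite{CC07}, where it was known only for $n=3$. Parts (2)--(4) are the undecided cases of \cite[Section~5]{CC09}. Part (4) contains a point and is a direct application of Theorem~\ref{thm:A}. By the last statement, for each $n$ and $d$ at most one value of $s$ remains undecided. In \cite{CC09} this was shown when $n>d^2+3d-3$, and part (3) decides the remaining value in that range.

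\subsection{Method}
Projection from $x$ makes the problem linear. The curves through $x$ correspond to an open subset of a linear space of homomorphisms, between the configuration and its projection. The difficulty is to decide when this open subset is nonempty. Fink, Nabijou and Silversmith \cite[Section~3]{FNS} use projection from a point and Gale duality in a similar way, to linearise a lifting problem for point configurations and then show that its solution avoids the boundary.

In our setting the boundary cannot always be avoided. We control it using the theory of general quiver representations due to Kac \cite{Kac82} and Schofield \cite{Sch}; see \cite{DW} for its relation to Horn's inequalities. Schofield's rank stratification shows that the inequalities \eqref{eq:horn} are sufficient. Their necessity rests on a reflection argument (Lemma~\ref{lem:chamber}).

\subsection{Sample calculations}
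Each row describes a point $x$ together with spaces of the listed dimensions.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|}
\hline
$n$ & $\dim\Lambda_j$ & $m$ & $\varepsilon$ & Outcome\\ \hline\hline
$3$ & $1,1,0,0,0$ & $3$ & $0$ & $(2,2;1,1,1,1,1)$ violates \eqref{eq:horn}\\ \hline
$3$ & $1,1,1,0,0$ & $4$ & $0$ & unique curve\\ \hline
$6$ & $4,3,2,1$ & $7$ & $10$ & feasible\\ \hline
$7$ & $5,4,3,2,1$ & $12$ & $4$ & feasible\\ \hline
$9$ & $4,3,2,1,0,0$ & $6$ & $0$ & $(6,4;3,3,2,1,1,1)$ violates \eqref{eq:horn}\\ \hline
\end{tabular}
\end{center}

\subsection*{Notation}
The ground field is $\CC$. We write $S_e$ for the polynomials in $t$ of degree at most $e$, identified with $H^0(\PP^1,\mathcal{O}(e\cdot\infty))$. Vectors are compared entrywise.

\section{Setup}

\subsection{The incidence variety}\label{sec:incidence}
Consider tuples $(C,D_1,\ldots,D_s)$ in which $C\subseteq\PP^n$ is a rational normal curve and $D_j$ is an effective divisor of degree $d_j$ on $C$. They form an irreducible variety of dimension $(n-1)(n+3)+\sum d_j$. Each $D_j$ spans a $(d_j-1)$-plane, which meets $C$ exactly in $D_j$. Taking spans gives a morphism to $\prod_j\Gr(d_j,n+1)$ whose fibres are the varieties of maximally secant curves.

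Feasibility means that this morphism is dominant, and then its general fibre has pure dimension $\varepsilon$. Call a curve \textbf{simple} if $\sum D_j$ is reduced. The incidence variety is irreducible, so simple curves are dense in the general fibre. When the configuration includes $x$, we count $x$ among the divisors.

\subsection{Representations of the star quiver}
Take the quiver with vertices $0,1,\ldots,s$ and an arrow $0\to j$ for each $j\geqslant1$. A representation $M$ consists of vector spaces $M_i$ and linear maps $M_0\to M_j$. Let $\Rep(a)$ be the affine space of representations of dimension vector $a$, and let $e_0,\ldots,e_s$ be the unit vectors. The Euler form and its associated forms are
\[ \langle a,b\rangle=\sum_{i=0}^s a_ib_i-a_0\sum_{j=1}^s b_j,\qquad (a,b)=\langle a,b\rangle+\langle b,a\rangle,\qquad q(a)=\langle a,a\rangle. \]
The spaces $\Hom(M,N)$ and $\Ext^1(M,N)$ are the kernel and cokernel of a linear map
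\[ \bigoplus_i\Hom(M_i,N_i)\to\bigoplus_j\Hom(M_0,N_j). \]
Their dimensions therefore differ by $\langle\dim M,\dim N\rangle$, and $\Hom$ is a vector bundle over the open set where $\Ext^1$ vanishes. Write $\ext(a,b)$ for the generic, and hence minimal, dimension of $\Ext^1$ on $\Rep(a)\times\Rep(b)$.

The Weyl group is generated by the reflections $r_i(a)=a-(a,e_i)e_i$. We use the following results.
\begin{enumerate}
\item[(Q1)] A general representation of dimension $a+b$ has a subrepresentation of dimension $a$ if and only if $\ext(a,b)=0$ \cite[Theorem~3.3]{Sch}.
\item[(Q2)] Every dimension vector $\gamma$ has a canonical decomposition $\gamma=\sum\gamma_i$. A general representation of dimension $\gamma$ is a direct sum of representations of dimensions $\gamma_i$ with endomorphism ring $\CC$, and $\ext(\gamma_i,\gamma_j)=0$ for $i\neq j$. Each $\gamma_i$ is a positive root, either real with $q(\gamma_i)=1$ or imaginary with $q(\gamma_i)\leqslant0$ \cite{Kac80}, \cite[Proposition~3]{Kac82}.
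\item[(Q3)] The positive imaginary roots are the Weyl group translates of the nonzero integer vectors $a\geqslant0$ with connected support such that $(a,e_i)\leqslant0$ for all $i$ \cite[Theorem~5.4]{Kac90}. In particular the Weyl group permutes them.
\end{enumerate}
If every $\gamma_i$ in (Q2) is real, then a general representation $I$ of dimension $\gamma$ has $\Ext^1(I,I)=0$, and so its isomorphism class is open in $\Rep(\gamma)$. We then call $\gamma$ \textbf{rigid}. This includes $\gamma=0$.

\subsection{Obstructions}
Until the end of Section~\ref{sec:explicit}, the configuration is $x,\Lambda_1,\ldots,\Lambda_s$ and $m\geqslant1$. Put
\[ \alpha=(n+1;d_1,\ldots,d_s),\qquad \beta=\alpha-e_0. \]
For any vector $\kappa=(k;k_1,\ldots,k_s)$ define
\[ k'=\sum_jk_j-k-1,\qquad \chi(\kappa)=\langle\kappa,\kappa+e_0\rangle=\sum_jk_j^2-kk'. \]
Thus $\chi(\beta)=\langle\beta,\alpha\rangle=\varepsilon+2$. Eliminating $k'$ or $k$ gives
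\begin{equation}\label{eq:chi}
\chi(\kappa)=k(k+1)-\sum_jk_j(k-k_j)=k'(k'+1)-\sum_jk_j(k'-k_j).
\end{equation}

\begin{definition}
An integer vector $0\leqslant\kappa\leqslant\beta$ is \textbf{realisable} if
\[ \ext(\kappa,\beta-\kappa)=\ext(\beta-\kappa,\kappa+e_0)=0. \]
It is an \textbf{obstruction} if it is realisable, $k\geqslant1$ and $\chi(\kappa)\leqslant1$.
\end{definition}

By (Q1), realisability says that a general representation of dimension $\beta$ has a subrepresentation of dimension $\kappa$, and that a general representation of dimension $\alpha$ has a quotient of dimension $\kappa+e_0$.

\begin{lemma}\label{lem:small}
Let $\kappa\in\ZZ^{s+1}$ satisfy $\chi(\kappa)\leqslant1$. If $k\geqslant1$ then $k'\geqslant1$. If $k=0$ and $\kappa\geqslant0$, then $\kappa$ is $0$ or one of $e_1,\ldots,e_s$.
\end{lemma}

\begin{proof}
Suppose $k\geqslant1$ and $k'\leqslant0$. Since $k_j^2\geqslant|k_j|$, we have $\chi(\kappa)\geqslant|k+k'+1|+k|k'|$. This is at least $2$ in each of the cases $k'=0$, $k'=-1$ and $k'\leqslant-2$, a contradiction. If $k=0$ then $\chi(\kappa)=\sum k_j^2$, which gives the second claim.
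\end{proof}

\begin{lemma}\label{lem:admissible}
The obstructions correspond exactly to the admissible tuples that violate \eqref{eq:horn}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small} it is enough to show that a vector $0\leqslant\kappa\leqslant\beta$ with $k,k'\geqslant1$ is realisable if and only if its tuple is admissible.

A subrepresentation of dimension $\kappa$ exists if and only if some $U\in\Gr(k,n)$ has image of dimension at most $k_j$ in $\CC^{d_j}$ for all $j$. For a general map $\CC^n\to\CC^{d_j}$, this condition defines a general translate of a Schubert variety of class $\sigma_{(k-k_j)\times(d_j-k_j)}$, or the empty set if that class is zero. By Kleiman transversality \cite{Kle}, these loci have a common point if and only if the first product is nonzero.

Now let $(V;W_1,\ldots,W_s)$ be general of dimension $\alpha$. Then $V$ embeds in $\bigoplus W_j$, and $V^\perp\subseteq\bigoplus W_j^*$ is a general subspace of dimension $m$. A quotient of dimension $\kappa+e_0$ exists if and only if there are $k_j$-dimensional subspaces $U_j\subseteq W_j^*$ such that $\bigoplus U_j\to V^*$ has rank at most $k+1$. The kernel of this map is $V^\perp\cap\bigoplus U_j$, so the condition is that this intersection has dimension at least $k'$. Equivalently, $(V^\perp;W_1^*,\ldots,W_s^*)$ has a subrepresentation of dimension $(k';k_1,\ldots,k_s)$. As before, this holds if and only if $k'\leqslant m$ and the second product is nonzero.
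\end{proof}

\subsection{Curves as pencils}
We need one case of the Kronecker normal form \cite[Chapter~XII]{Gan}.
\begin{enumerate}
\item[(K)] Let $\varphi,\psi\colon\CC^n\to\CC^{n+1}$ be linear maps such that $a\varphi+b\psi$ is injective for all $(a,b)\neq(0,0)$. Then the source and target can be identified with $S_{n-1}$ and $S_n$ so that $\varphi$ is the inclusion and $\psi$ is multiplication by $t$.
\end{enumerate}

\begin{definition}
Let $A\in\Rep(\beta)$ and $R\in\Rep(\alpha)$. A pair $\varphi,\psi\in\Hom(A,R)$ is \textbf{nondegenerate} if $a\varphi_0+b\psi_0$ is injective for all $(a,b)\neq(0,0)$, and the binary form $\prod_{j=1}^s\det(a\varphi_j+b\psi_j)$ is nonzero with distinct roots.
\end{definition}

This is an open condition. Let $V$ and $W_j$ be the spaces of linear forms on $\PP^n$ and on $\Lambda_j$. The restriction maps $\pi_j\colon V\to W_j$ define a representation $R$ of dimension $\alpha$, and general configurations correspond to general representations. The forms vanishing at $x$ make up a hyperplane $V_x\subseteq V$. It defines a subrepresentation
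\[ \iota\colon R_x=(V_x;W_1,\ldots,W_s)\hookrightarrow R \]
of dimension $\beta$, which describes the projection of the configuration from $x$.

\begin{lemma}\label{lem:pencils}
Suppose that $x$ lies on no $\Lambda_j$. There is a bijective morphism from the open set
\[ \{[\psi]:(\iota,\psi)\text{ is nondegenerate}\}\subseteq\PP\big(\Hom(R_x,R)/\CC\iota\big) \]
onto the variety of simple maximally secant curves.
\end{lemma}

\begin{proof}
Let $(\iota,\psi)$ be nondegenerate. By (K) we may identify $V$ with $S_n$ so that $V_x=S_{n-1}$ and $\psi_0$ is multiplication by $t$. The points of $\PP^n$ that annihilate the images of the maps $a\iota_0+b\psi_0$ then trace out a rational normal curve $C$. It depends algebraically on $[\psi]$, and it passes through $x$ at $t=\infty$.

Let $\lambda$ be an eigenvalue of $\psi_j$, and choose $0\neq w\in W_j^*$ with $w\circ(\psi_j-\lambda)=0$. The nonzero functional $w\circ\pi_j$ annihilates $(t-\lambda)S_{n-1}$, so it is proportional to evaluation at $\lambda$. Hence the point $t=\lambda$ of $C$ lies on $\Lambda_j$. The eigenvalues of $\psi_1,\ldots,\psi_s$ are all distinct, so $C$ is maximally secant and simple.

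Conversely, let $C$ be a simple maximally secant curve, and choose a coordinate $t$ on $C$ with its pole at $x$. Then $V=S_n$ and $V_x=S_{n-1}$, and $W_j$ is the space of functions on $C\cap\Lambda_j$. Multiplication by $t$ defines a homomorphism $\psi$ with $(\iota,\psi)$ nondegenerate. The coordinate is unique up to $t\mapsto at+b$, so $C$ determines $[\psi]$. Finally, a homomorphism $R_x\to R$ is determined by its component at vertex $0$, because each $V_x\to W_j$ is surjective. The two constructions are therefore mutually inverse.
\end{proof}

Together with Section~\ref{sec:incidence}, this proves the assertions of Theorem~\ref{thm:A} on rationality and uniqueness.

\section{The criterion}

By Lemma~\ref{lem:admissible}, the rest of Theorem~\ref{thm:A} is the following statement.

\begin{theorem}\label{thm:criterion}
The general configuration $x,\Lambda_1,\ldots,\Lambda_s$ is feasible if and only if there is no obstruction.
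\end{theorem}

\subsection{Proof outline}
\begin{itemize}
\item Section~\ref{sec:decouple}. We replace $R_x$ by a general representation $A$ chosen independently of $R$.
\item Section~\ref{sec:sufficient}. If there is no obstruction, the bad strata of $\Hom(A,R)$ have codimension at least two, so a general pencil misses them.
\item Section~\ref{sec:reflections}. Using reflections, we show that a maximal obstruction has rigid complement.
\item Section~\ref{sec:necessary}. Such an obstruction produces a bad stratum that meets every pencil.
\end{itemize}

\subsection{Independent representations}\label{sec:decouple}
Put $\mathcal{R}=\Rep(\beta)\times\Rep(\alpha)$. For $0\leqslant\kappa\leqslant\beta$, let $Z_\kappa$ be the variety of triples $(A,R,\varphi)$ with $(A,R)\in\mathcal{R}$, $\varphi\in\Hom(A,R)$ and $\dim\ker\varphi=\kappa$. The following dimension count is Schofield's \cite[Section~5]{Sch}.

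\begin{lemma}\label{lem:strata}
The variety $Z_\kappa$ is smooth and irreducible, of dimension $\dim\mathcal{R}+\chi(\beta)-\chi(\kappa)$. If it dominates $\mathcal{R}$, then $\kappa$ is realisable.
\end{lemma}

\begin{proof}
The tuples of linear maps $(\varphi_i)$ with kernels of dimension $\kappa$ form a smooth irreducible variety of dimension $\sum_i\beta_i\alpha_i-k(k+1)-\sum_jk_j^2$. Fix such a tuple. The structure maps $\rho_j$ of $A$ and $\pi_j$ of $R$ must satisfy the linear equations
\begin{equation}\label{eq:commute} \pi_j\varphi_0-\varphi_j\rho_j=0. \end{equation}
As $(\rho_j,\pi_j)$ varies, the left-hand side ranges over the maps $A_0\to R_j$ that send $\ker\varphi_0$ into $\operatorname{im}\varphi_j$. So \eqref{eq:commute} has constant rank $nd_j-kk_j$, and $Z_\kappa$ is a vector bundle of the stated dimension over the variety of tuples. For the last claim, the kernel and cokernel of $\varphi$ have dimensions $\kappa$ and $\kappa+e_0$.
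\end{proof}

\begin{proposition}\label{prop:decouple}
The configuration is feasible if and only if some $(A,R)\in\mathcal{R}$ has $\Ext^1(A,R)=0$ and admits a nondegenerate pair. In that case a general $(A,R)$ has both properties.
\end{proposition}

\begin{proof}
Suppose that the configuration is feasible. By Section~\ref{sec:incidence} and Lemma~\ref{lem:pencils}, for general $(R,x)$ there is a nondegenerate pair, and
\[ \dim\Hom(R_x,R)=\varepsilon+2=\langle\beta,\alpha\rangle. \]
Hence $\Ext^1(R_x,R)=0$, and we can take $A=R_x$.

Conversely, suppose that $(A,R)$ has both properties. Let $\Omega\subseteq\mathcal{R}$ be the open set where $\Ext^1$ vanishes, and let $\mathcal{H}\to\Omega$ be the vector bundle of homomorphisms. The nondegenerate pairs form a nonempty open subset of the irreducible variety $\mathcal{H}\times_\Omega\mathcal{H}$. This subset dominates $\Omega$, which proves the last sentence of the proposition.

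The first member $\varphi$ of a general nondegenerate pair is injective. So the triples $(A,R,\varphi)$ with $\varphi$ injective that extend to a nondegenerate pair contain a nonempty open subset of $Z_0$. There is a surjection $Z_0\to\Rep(\alpha)\times\PP^n$ sending $(A,R,\varphi)$ to $(R,x)$, where $V_x=\operatorname{im}\varphi_0$, and $\varphi$ identifies $A$ with $R_x$. Since $Z_0$ is irreducible, a general $(R,x)$ admits a nondegenerate pair $(\iota,\psi)$. Lemma~\ref{lem:pencils} now gives feasibility.
\end{proof}

\subsection{Sufficiency}\label{sec:sufficient}

\begin{proposition}\label{prop:sufficient}
If there is no obstruction, then the configuration is feasible.
\end{proposition}

\begin{proof}
Fix a general $(A,R)\in\mathcal{R}$, and let $H_\kappa\subseteq H=\Hom(A,R)$ be the fibre of $Z_\kappa$. By Lemma~\ref{lem:strata} and generic smoothness, either $H_\kappa$ is empty, or $\kappa$ is realisable and $H_\kappa$ is smooth of dimension $\chi(\beta)-\chi(\kappa)$.

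We have $\chi(0)=0$ and $\chi(e_j)=1$ for $j\geqslant1$. By Lemma~\ref{lem:small} and the hypothesis, every other realisable $\kappa$ has $\chi(\kappa)\geqslant2$. In particular $\chi(\beta)\geqslant2$. All strata have dimension at most $\chi(\beta)=\langle\beta,\alpha\rangle$, so $\dim H=\chi(\beta)$ and $\Ext^1(A,R)=0$. Moreover the closed cone
\[ B=H\setminus(H_0\cup H_{e_1}\cup\cdots\cup H_{e_s}) \]
has codimension at least two.

We claim that the polynomial $\Delta=\prod_j\det\varphi_j$ on $H$ is squarefree. When $\varphi_0$ is injective, \eqref{eq:commute} has rank $nd_j$. So the triples $(A,R,\varphi)$ with $\varphi_0$ injective form a vector bundle over the space of tuples $(\varphi_i)$ with $\varphi_0$ injective. The determinant hypersurface is smooth at matrices of corank one. Hence, near $Z_{e_j}$, the equation $\Delta=0$ cuts out $Z_{e_j}$ scheme-theoretically. Passing to the general fibre, the hypersurface $\{\Delta=0\}\subseteq H$ is smooth along each $H_{e_j}$, and therefore everywhere outside $B$. This proves the claim.

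A general two-dimensional subspace of $H$ meets $B$ only at the origin, and $\Delta$ restricts to it with distinct roots. Outside $B$ the map $\varphi_0$ is injective. So a basis of this subspace is a nondegenerate pair, and Proposition~\ref{prop:decouple} applies.
\end{proof}

\subsection{Reflections}\label{sec:reflections}
For vectors $\kappa,\xi\in\QQ^{s+1}$ put
\[ b(\kappa,\xi)=\langle\kappa,\xi\rangle+\langle\xi,\kappa+e_0\rangle=(\kappa,\xi)+\xi_0. \]
This is linear in $\xi$, and
\begin{equation}\label{eq:expand} \chi(\kappa+\xi)=\chi(\kappa)+b(\kappa,\xi)+q(\xi). \end{equation}

\begin{lemma}\label{lem:chamber}
Let $\kappa\in\ZZ^{s+1}$ satisfy $k\geqslant1$ and $\chi(\kappa)\leqslant1$. Then $b(\kappa,\xi)\leqslant0$ for every positive imaginary root $\xi$.
\end{lemma}

\begin{proof}
Define shifted reflections by $r_i\cdot\kappa=\kappa-b(\kappa,e_i)e_i$. Using $q(e_i)=1$, one checks that
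\[ \chi(r_i\cdot\kappa)=\chi(\kappa),\qquad b(r_i\cdot\kappa,r_i\xi)=b(\kappa,\xi). \]
Explicitly,
\[ b(\kappa,e_0)=k-k',\qquad b(\kappa,e_j)=2k_j-k\quad(j\geqslant1). \]
So $r_0$ exchanges $k$ and $k'$ and fixes every $k_j$, while $r_j$ fixes $k$ and replaces $k_j$ by $k-k_j$.

Let $\mathcal{B}$ be the set of integer vectors with $k\geqslant1$ and $\chi\leqslant1$. We allow the entries $k_j$ to be negative. By Lemma~\ref{lem:small} every element of $\mathcal{B}$ has $k'\geqslant1$, so the shifted reflections preserve $\mathcal{B}$. Also $\sum k_j=k+k'+1\geqslant3$ on $\mathcal{B}$.

By (Q3) and the invariance of $b$, we may replace $\kappa$ by any element of its shifted orbit. Choose one that minimises $\sum k_j$. After applying $r_0$ if necessary, we have $k\leqslant k'$. Minimality gives $2k_j\leqslant k$ for all $j$. Thus $b(\kappa,e_i)\leqslant0$ for every $i$, and so $b(\kappa,\xi)\leqslant0$ for every $\xi\geqslant0$.
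\end{proof}

\begin{lemma}\label{lem:rigid}
If $\kappa$ is a maximal obstruction, then $\gamma=\beta-\kappa$ is rigid.
\end{lemma}

\begin{proof}
Suppose not. Then the canonical decomposition of $\gamma$ contains an imaginary root $\xi$. Put $\eta=\gamma-\xi$. By (Q2) we have $\ext(\xi,\eta)=\ext(\eta,\xi)=0$, and a general representation of dimension $\gamma$ has a summand of dimension $\eta$. As $\kappa$ is realisable, it follows that $\ext(\kappa,\eta)=\ext(\eta,\kappa+e_0)=0$. Taking direct sums gives
\[ \ext(\kappa+\xi,\eta)=\ext(\eta,\kappa+\xi+e_0)=0, \]
so $\kappa+\xi$ is realisable. By \eqref{eq:expand}, Lemma~\ref{lem:chamber} and $q(\xi)\leqslant0$, we have $\chi(\kappa+\xi)\leqslant1$. So $\kappa+\xi$ is a larger obstruction, a contradiction.
\end{proof}

\subsection{Necessity}\label{sec:necessary}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One implication is Proposition~\ref{prop:sufficient}. For the other, suppose that there is an obstruction, and choose a maximal one $\kappa$. By Lemma~\ref{lem:rigid} there is a representation $I$ of dimension $\beta-\kappa$ whose isomorphism class is open.

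Consider the pairs $K\subseteq A$ in which $A\in\Rep(\beta)$ and $K$ is a subrepresentation of dimension $\kappa$. They form a vector bundle over a product of Grassmannians, and this irreducible variety dominates $\Rep(\beta)$ because $\kappa$ is realisable. The condition $A/K\cong I$ is open, and it holds for $A=K\oplus I$. Hence a general $A$ has a quotient isomorphic to $I$. In the same way, a general $R\in\Rep(\alpha)$ has a subrepresentation isomorphic to $I$. The composite
\[ A\twoheadrightarrow I\hookrightarrow R \]
has kernel of dimension $\kappa$, so $Z_\kappa$ dominates $\mathcal{R}$.

Suppose now that the configuration is feasible, and take $(A,R)$ general. By Proposition~\ref{prop:decouple}, the space $\Hom(A,R)$ has dimension $\chi(\beta)$ and contains a nondegenerate pair. By Lemma~\ref{lem:strata}, the closure of the fibre of $Z_\kappa$ is a cone of codimension $\chi(\kappa)\leqslant1$. This cone meets the plane spanned by the pair in some nonzero $\varphi$. Then $\dim\ker\varphi_0\geqslant k\geqslant1$, which contradicts nondegeneracy.
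\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Explicit consequences}\label{sec:explicit}

\subsection{Few small spaces}

\begin{proposition}\label{prop:four}
If at most four of $d_1,\ldots,d_s$ are less than $m$, then the general configuration $x,\Lambda_1,\ldots,\Lambda_s$ is feasible.
\end{proposition}

\begin{proof}
Take an admissible tuple. If $d_j\geqslant m$ then a general map $\CC^m\to\CC^{d_j}$ is injective. The second Schubert condition then forces $k_j\geqslant k'$, so $k_j(k'-k_j)\leqslant0$. For each of the other indices, $k_j(k'-k_j)\leqslant\lfloor k'^2/4\rfloor$. By \eqref{eq:chi},
\[ \chi(\kappa)\geqslant k'(k'+1)-4\lfloor k'^2/4\rfloor\geqslant2. \qedhere \]
\end{proof}

\subsection{Spaces of equal dimension}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let all $d_j$ equal $d$. By Proposition~\ref{prop:four} we may assume $s\geqslant5$. It suffices to show that the existence of an obstruction $\kappa$ forces $\chi(\beta)\leqslant1$, that is $\varepsilon<0$. Put $\gamma=\beta-\kappa$ and
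\[ K=\sum_jk_j,\qquad L=sd-K,\qquad u=n-k,\qquad u'=m-k'. \]
Then $u,u'\geqslant0$ and $u+u'=L$.

Realisability gives $\langle\kappa,\gamma\rangle\geqslant0$ and $\langle\gamma,\kappa+e_0\rangle\geqslant0$. Expanding these and using $\sum k_j^2\geqslant K^2/s$, we get
\begin{equation}\label{eq:cross} \max(ku',k'u)\leqslant\sum_jk_j(d-k_j)\leqslant KL/s. \end{equation}
Since $\chi(\kappa)\leqslant1$ and $k,k'\geqslant1$, we also have
\[ K^2/s\leqslant kk'+1\leqslant\min\big(k(K-k),\,k'(K-k')\big). \]
Let $\theta$ be the smaller root of $\theta(1-\theta)=1/s$. The last inequality gives $k,k'\geqslant\theta K$. Then \eqref{eq:cross} gives $u,u'\leqslant(1-\theta)L$, and hence $\theta L\leqslant u\leqslant(1-\theta)L$.

Average over the vertices $1,\ldots,s$ to obtain
\[ \bar\kappa=(k;K/s,\ldots,K/s),\qquad \bar\gamma=(u;L/s,\ldots,L/s),\qquad \bar\kappa+\bar\gamma=\beta. \]
We have $q(\bar\gamma)=L^2/s-u(L-u)\leqslant0$. As $\theta$ is irrational for $s\geqslant5$, either $\bar\gamma=0$ or $q(\bar\gamma)<0$.

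In the second case $s\bar\gamma$ is a positive imaginary root. To see this, consider a positive integer vector $(v;c,\ldots,c)$ with $q<0$, which forces $c<v<sc$. If $2c>v$ then $r_1\cdots r_s$ replaces $c$ by $v-c$. If $2v>sc$ then $r_0$ replaces $v$ by $sc-v$. Either move gives a smaller positive vector of the same form. So the process ends at a vector pairing nonpositively with every $e_i$, and (Q3) applies.

In both cases Lemma~\ref{lem:chamber} gives $b(\kappa,\bar\gamma)\leqslant0$. By symmetry $b(\bar\kappa,\bar\gamma)=b(\kappa,\bar\gamma)$, and by convexity $\chi(\bar\kappa)\leqslant\chi(\kappa)$. Now \eqref{eq:expand} gives
\[ \chi(\beta)=\chi(\bar\kappa)+b(\bar\kappa,\bar\gamma)+q(\bar\gamma)\leqslant1. \qedhere \]
\end{proof}

\subsection{One space of each dimension}

\begin{proof}[Proof of Theorem~\ref{thm:C}(4)]
For $n=6$ there are four spaces besides the point, so Proposition~\ref{prop:four} applies.

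For $n=7$ we have $(d_j)=(6,5,4,3,2)$. Suppose that $\kappa$ is an obstruction. A general map $\CC^7\to\CC^6$ has one-dimensional kernel, so $k_1\geqslant k-1$ and $k_1(k-k_1)\leqslant k-1$. By \eqref{eq:chi},
\[ 1\geqslant\chi(\kappa)\geqslant k(k+1)-(k-1)-4\cdot k^2/4=1. \]
Equality forces $k_1=k-1$ and $k_2=\cdots=k_5=k/2$. Since $k_5\leqslant2$, the vector $\kappa$ is $(2;1,1,1,1,1)$ or $(4;3,2,2,2,2)$. In both cases the first Schubert product has codimension $15$, whereas $\Gr(k,7)$ has dimension $10$ or $12$. So neither vector is realisable.
\end{proof}

\section{Configurations without a point}

In this section the configuration is $\Lambda_1,\ldots,\Lambda_s$, with no distinguished point, and we put $m=\sum d_j-n-2$. This agrees with the earlier definition when $x$ is counted as a space with $d=1$.

\subsection{Gale duality}
The following is a form of Goppa's duality for points on a curve; see \cite{EP}.

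\begin{lemma}\label{lem:gale}
Suppose that $d_j\leqslant\min(m,n)-1$ for all $j$. Then general spaces of dimensions $d_j-1$ are feasible in $\PP^n$ if and only if they are feasible in $\PP^m$.
\end{lemma}

\begin{proof}
Up to projective equivalence, a general configuration in $\PP^n$ is a general $(n+1)$-dimensional subspace $V\subseteq\bigoplus W_j$ modulo $\prod\GL(W_j)$. For disjoint sets $D_j\subseteq\CC$ of sizes $d_j$, let $E_e\subseteq\bigoplus\CC^{D_j}$ be the image of $S_e$ under evaluation. Feasibility says that a general $V$ is equivalent to $E_n$ for some choice of the $D_j$.

Let $F$ be the monic polynomial whose roots are the points of $\bigcup D_j$. Its degree is $m+n+2$, so
\[ \sum_{F(a)=0}\frac{f(a)g(a)}{F'(a)}=0\qquad\text{for all }f\in S_n,\ g\in S_m. \]
Comparing dimensions, $E_m$ is the annihilator of $E_n$ under a nondegenerate diagonal pairing. Hence $V\mapsto V^\perp$ exchanges the two feasibility conditions.
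\end{proof}

\subsection{Codimension two}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
We exhibit a point at which the relevant differential is surjective.

\smallskip\noindent\emph{Step 1: Parametrising feasible configurations.}
A space of codimension two is given by a two-dimensional space of linear forms in $V=S_n$. For a linear map $M\colon S_{n-1}\otimes S_1\to S_n$ near the multiplication map $\mu$, and nonzero $f_1,\ldots,f_{n+3}\in S_{n-1}$, set
\[ \Phi(M,f)=\big(M(f_j\otimes S_1)\big)_j\in\Gr(2,S_n)^{n+3}. \]
By (K), $M$ differs from $\mu$ by automorphisms of $S_{n-1}$ and $S_n$. The subspace $fS_1$ consists of the forms vanishing on a divisor of degree $n-1$ on the standard rational normal curve. So every configuration in the image of $\Phi$ admits a maximally secant curve. It suffices to show that $d\Phi$ is surjective at some point $(\mu,f)$.

\smallskip\noindent\emph{Step 2: The differential.}
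The tangent space to the $j$th Grassmannian is
\[ \Hom(S_1,S_n)/\Hom(S_1,f_jS_1). \]
Consider the surjection $\Hom(S_1,S_n)\to S_{n+1}$ given by $\vartheta\mapsto t\vartheta(1)-\vartheta(t)$. Its kernel consists of the multiplications by elements of $S_{n-1}$, which are the directions obtained by varying $f_j$. It maps $\Hom(S_1,f_jS_1)$ onto $f_jS_2$. The variations of $M$ induce all linear maps $\delta\colon S_{n-1}\to S_{n+1}$. So $d\Phi$ is surjective if and only if
\[ \Hom(S_{n-1},S_{n+1})\to\bigoplus_{j=1}^{n+3}S_{n+1}/f_jS_2,\qquad \delta\mapsto(\delta(f_j))_j \]
is surjective. The source has dimension $n(n+2)$ and the target has dimension $n(n+2)-3$. It therefore suffices to choose the $f_j$ so that every $\delta$ in the kernel is multiplication by an element of $S_2$.

\smallskip\noindent\emph{Step 3: Computing the kernel.}
Take the $f_j$ to be $1,t,\ldots,t^{n-1}$ together with three general polynomials $h_1,h_2,h_3$. Let $\eta_e\in\CC^3$ be the vector of their coefficients of $t^e$, so that $\eta_e=0$ unless $0\leqslant e\leqslant n-1$. For $\delta$ in the kernel write
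\[ \delta(t^e)=t^e(a_e+b_et+c_et^2),\qquad \delta(h_i)=h_i(X_i+Y_it+Z_it^2). \]
Regard $X,Y,Z$ as diagonal $3\times3$ matrices. Comparing coefficients of $t^e$ gives
\begin{equation}\label{eq:coeff}
(a_e-X)\eta_e+(b_{e-1}-Y)\eta_{e-1}+(c_{e-2}-Z)\eta_{e-2}=0\qquad(0\leqslant e\leqslant n+1).
\end{equation}

The entries of $\eta_0$ and $\eta_{n-1}$ are nonzero, so the cases $e=0$ and $e=n+1$ show that $X$ and $Z$ are scalar. The cases $e=1$ and $e=n$ then show that the diagonal of $Y$ lies in
\[ \operatorname{span}(\mathbf 1,\eta_1/\eta_0)\cap\operatorname{span}(\mathbf 1,\eta_{n-2}/\eta_{n-1}), \]
where $\mathbf 1=(1,1,1)$ and division is entrywise. For $n\geqslant3$ and general $h_i$, these two planes in $\CC^3$ are distinct. Hence $Y$ is scalar too.

Subtracting from $\delta$ the multiplication by $X+Yt+Zt^2$, we may assume that $X=Y=Z=0$. Any three of $\eta_0,\ldots,\eta_{n-1}$ are linearly independent, so \eqref{eq:coeff} forces all $a_e,b_e,c_e$ to vanish. Thus $\delta=0$.
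\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:C}]
For (2), both configurations have $m=3$. By Lemma~\ref{lem:gale} they reduce to five and six lines in $\PP^3$. These are feasible by \cite{Wak}, or by part (1).

For (3), put $s=\lceil(n+3)/d\rceil$. If $sd=n+3$, choose $d$ general points on each space and apply Veronese's theorem. Otherwise $d\geqslant2$, and $m=sd-n-2$ satisfies $2\leqslant m\leqslant d$. Write $\Lambda_1$ as the span of a general point $x$ and a general $(d-2)$-plane $\Lambda_1'$. The configuration $x,\Lambda_1',\Lambda_2,\ldots,\Lambda_s$ has the same value of $m$, and at most one of its $d_j$ is less than $m$. It is feasible by Proposition~\ref{prop:four}. A simple maximally secant curve for it meets $\Lambda_1$ in $d$ points, as required.

For the last statement, replace one of the $s$ spaces by a general point. This increases $\varepsilon$ by $d(n-d)-(n-1)\geqslant0$. The new configuration is feasible by Theorem~\ref{thm:B}, and hence so are its $s-1$ spaces.
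\end{proof}

\end{document}
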